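\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of Zhedanov's theorem on the\\[2mm]
generalized Stieltjes--Carlitz polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
From an elliptic solution of the Toda chain, Zhedanov obtained a
deformation of the Stieltjes--Carlitz polynomials with explicit
recurrence coefficients and an explicit discrete measure. We prove
his theorem directly. The ratio of the Laplace transforms of two
consecutive polynomials is an elliptic function of order two, and
both recurrence coefficients can be read off from it. The proof needs
no Toda equations, Hankel determinants, sigma functions or addition
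theorems, and the coefficients need not be known in advance.
\end{abstract}

\section{Orthogonal polynomials and their Laplace transforms}

The aim of this note is a simple proof of the main result of
Zhedanov's paper \cite[Theorem 1]{Zhe}. That result gives the
orthogonality measure of a family of polynomials whose recurrence
coefficients are elliptic functions of a parameter $t$; it is stated
in full at the end of Section 4. For $t=0$ these are the
Stieltjes--Carlitz polynomials, on which see \cite{Carlitz},
\cite{Rogers}, \cite{Valent}.

In \cite{Zhe} the coefficients are written down first, and the Toda
chain leads from them to the measure. We start from the measure and
keep $t$ fixed. Our tool is the Laplace transform of the $n$-th
polynomial. It has a pole of order $n+1$, and orthogonality gives it
a zero of order $n$. This leaves room for just one more zero in a
period cell. Following that zero from $n$ to $n+1$ yields the
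recurrence coefficients (Section 3). The first two sections contain
only standard material.

Let $\rho$ be a positive measure on the real line with infinite
support, and suppose that
\[
F(y)=\int e^{xy}\,d\rho(x)
\]
is finite for real $y$ near $0$. Then $F$ is holomorphic in a strip
around the imaginary axis, and the moments of $\rho$ are
$c_n=F^{(n)}(0)$.

The moment problem for such a measure is determinate. Indeed, let
$\nu$ be a positive measure with the same moments. Termwise
integration of a series with nonnegative terms gives
$\int\cosh(\varepsilon x)\,d\nu=\int\cosh(\varepsilon x)\,d\rho<\infty$
for small $\varepsilon>0$. So $\int e^{xy}d\nu(x)$ is holomorphic for
$|\mathrm{Re}\,y|<\varepsilon$ and has the same Taylor series as $F$.
Hence $\nu$ and $\rho$ have the same Fourier transform, and
$\nu=\rho$.

The monic orthogonal polynomials of $\rho$ satisfy \cite[Ch.~I]{Chi}
\begin{equation}\label{rec}
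P_{n+1}(x)+b_nP_n(x)+u_nP_{n-1}(x)=xP_n(x),\qquad P_0=1,\quad P_{-1}=0,
\end{equation}
where $u_n=h_n/h_{n-1}$ and $h_n=\int P_n^2\,d\rho>0$. Write
$P_n(x)=x^n-n\alpha_nx^{n-1}+\cdots$, with $\alpha_0=0$. The
coefficient of $x^n$ in \eqref{rec} gives
\begin{equation}\label{balpha}
b_n=(n+1)\alpha_{n+1}-n\alpha_n .
\end{equation}
Finally, introduce the transforms
\begin{equation}\label{phi}
\phi_n(y)=\int P_n(x)e^{xy}\,d\rho(x)=P_n(d/dy)\,F(y).
\end{equation}
Since $P_n$ is orthogonal to $1,x,\dots,x^{n-1}$, we have
\begin{equation}\label{atzero}
\phi_n(y)=\frac{h_n}{n!}\,y^n+O(y^{n+1}).
\end{equation}

\section{Elliptic functions}

We list the textbook facts to be used \cite[Ch.~XX, XXII]{WW}. Let
$e_3<e_2<e_1$ be real with zero sum, and put
\[
k^2=\frac{e_2-e_3}{e_1-e_3},\qquad k'^2=\frac{e_1-e_2}{e_1-e_3},
\qquad k,k'>0 .
\]
The Jacobi functions have modulus $k$ and quarter-periods $K$, $iK'$.
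The Weierstrass functions have half-periods
\[
\omega_1=\frac{K}{\sqrt{e_1-e_3}},\qquad
\omega_3=\frac{iK'}{\sqrt{e_1-e_3}},\qquad
\omega_2=-\omega_1-\omega_3 .
\]
Except where the scale is explicitly restored, we take $e_1-e_3=1$.
Zeros and poles are counted modulo the lattice
$\Lambda=2K\mathbb Z+2iK'\mathbb Z$, and ``elliptic'' means
meromorphic and $\Lambda$-periodic.

By Liouville's theorems, an elliptic function without poles is
constant, while a nonconstant one has as many zeros as poles and its
residues sum to zero.

The Weierstrass function $\zeta$ is odd, has poles only on $\Lambda$,
and satisfies
\begin{equation}\label{zeta}
\zeta(z)=\frac1z+O(z^3),\qquad \zeta'=-\wp,\qquad
\zeta(z+2\omega_j)=\zeta(z)+2\eta_j,
\end{equation}
where $\eta_j=\zeta(\omega_j)$.

The function $1/\cn z$ is even and changes sign under each of the
shifts $2K$ and $2iK'$. It has one zero and one pole, both simple.
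The zero is at $iK'$, and the pole is at $K$, with residue $-1/k'$.

To put the answer in the notation of \cite{Zhe} we also need
\begin{equation}\label{dict}
\begin{gathered}
\wp(z+\omega_1)=e_1+k'^2\,\frac{\sn^2z}{\cn^2z},\qquad
\wp(z+\omega_2)=e_2-k^2k'^2\,\frac{\sn^2z}{\dn^2z},\\
\wp(z\pm\omega_3)=e_1-\dn^2z .
\end{gathered}
\end{equation}

\section{The ratio of consecutive transforms}

\begin{lemma}
Let $0<a<2K$ and $\mathrm{Im}\,q=\pm K'$, and put $q_n=q+na$. Suppose
that the function $F$ of Section 1 extends meromorphically to the
plane, and that

{\rm (a)} each of the shifts $2K$, $2iK'$ multiplies $F$ by $1$ or $-1$;

{\rm (b)} the only pole of $F$ is $-a$, where $F(y)=C/(y+a)+O(y+a)$,
$C\ne0$;

{\rm (c)} the only zero of $F$ is a simple zero at $-q_1$.

\noindent Then
\begin{align}
u_n&=n^2\bigl(\wp(a)-\wp(q_n)\bigr),\label{u}\\
b_n&=(n+1)\zeta(q_{n+1})-n\zeta(q_n)-(2n+1)\zeta(a)-\zeta(q).\label{b}
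\end{align}
\end{lemma}

{\it Proof}. By \eqref{phi}, the function $\phi_n$ is meromorphic,
obeys (a) with the same signs as $F$, and has no pole other than
$-a$. Put $\xi=y+a$. Applying $P_n(d/dy)$ to the expansion in (b)
gives
\[
\phi_n(y)=(-1)^n\,n!\,C\,\xi^{-n-1}\bigl(1+\alpha_n\xi+O(\xi^2)\bigr),
\qquad n\ge0 .
\]
Hence for $n\ge1$ the ratio $r_n=\phi_n/\phi_{n-1}$ is elliptic.
From \eqref{atzero} and the last formula, its expansions at $0$ and
at $-a$ are
\begin{equation}\label{local}
r_n(y)=\frac{u_n}{n}\,y+O(y^2),\qquad
r_n(y)=-\frac n\xi-n(\alpha_n-\alpha_{n-1})+O(\xi).
\end{equation}

The assumptions on $a$ and $q$ make the points $0$, $-a$, $-q_n$,
$-q_{n+1}$ distinct modulo $\Lambda$. Suppose that, apart from $0$,
the only zero of $\phi_{n-1}$ is a simple zero at $-q_n$. For $n=1$
this is (c). Then, besides its pole at $-a$ with residue $-n$, the
function $r_n$ can have only a simple pole at $-q_n$, and the residue
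there must be $n$. These poles and the value $r_n(0)=0$ determine
$r_n$:
\begin{equation}\label{r}
r_n(y)=n\bigl\{\zeta(y+q_n)-\zeta(y+a)-\zeta(q_n)+\zeta(a)\bigr\}.
\end{equation}
Having two poles, $r_n$ has two zeros. One is $0$. Since $\zeta$ is
odd, \eqref{r} shows that the other is $-q_n-a=-q_{n+1}$. In the
product $\phi_n=r_n\phi_{n-1}$ the zero at $-q_n$ cancels. So, apart
from $0$, the only zero of $\phi_n$ is a simple zero at $-q_{n+1}$.
By induction, \eqref{r} holds for all $n\ge1$.

Now compare \eqref{r} with \eqref{local}. The derivative at $0$ gives
\eqref{u}. The constant term at $-a$ gives
\[
\alpha_n-\alpha_{n-1}=\zeta(q_n)-\zeta(q_{n-1})-\zeta(a).
\]
Therefore $\alpha_n=\zeta(q_n)-\zeta(q)-n\zeta(a)$, and
\eqref{balpha} becomes \eqref{b}. \hfill$\Box$

\section{The measure and recurrence coefficients for $1/\cn$}

As in \cite{Zhe}, the measure comes from Jacobi's Fourier series
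\cite[\S22.6]{WW}. We use it in the form
\begin{equation}\label{fourier}
\frac1{\cn z}=\sum_{s=-\infty}^{\infty}m_se^{x_sz},\qquad
x_s=\frac{\pi(s-1/2)}{K'},\qquad
m_s=\frac{\pi}{2k'K'\cosh Kx_s},
\end{equation}
valid for $|\mathrm{Re}\,z|<K$. For completeness we recall the usual
derivation. The function $e^{\pi z/(2K')}/\cn z$ is holomorphic and
$2iK'$-periodic in this strip. So an expansion of the form
\eqref{fourier} exists, with
$2iK'm_s=\int_{-iK'}^{iK'}e^{-x_sz}\,dz/\cn z$. Integrate
$e^{-x_sz}/\cn z$ around the rectangle with vertices $\pm iK'$,
$2K\pm iK'$. The horizontal sides cancel, and the residue at $K$
gives
\[
-(1+e^{-2Kx_s})\,2iK'm_s=-2\pi i\,e^{-Kx_s}/k',
\]
as required.

Fix $t$ with $-K<t<K$, and let $\rho$ have the positive mass
$m_se^{tx_s}$ at each point $x_s$. By \eqref{fourier},
\[
F(y)=\frac1{\cn(t+y)},\qquad |\mathrm{Re}\,y|<K-|t| .
\]
By Section 1, the moments of $\rho$ are the derivatives of $1/\cn t$,
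and the moment problem is determinate.

Lemma 1 applies with
\[
a=t+K,\qquad q=\omega_2 .
\]
Indeed, $F$ changes sign under both shifts, its pole is $-t-K=-a$,
and its zero is $-t+iK'=-q_1$. There is no constant term at the pole,
because $\cn(\xi-K)$ is odd in $\xi$. Thus the recurrence
coefficients of $\rho$ are \eqref{u} and \eqref{b}.

It remains to match notation. We have
\[
q_{2n}=2nt+\omega_2+2n\omega_1,\qquad
q_{2n+1}=(2n+1)t-\omega_3+2n\omega_1 .
\]
With \eqref{dict}, this turns \eqref{u} into \eqref{uZ} below for
$w=e_1-e_3=1$. With \eqref{zeta}, it turns \eqref{b} into \eqref{bZ}:
the coefficient of $\eta_1$ is $(2n+1)2n-(2n)^2=2n$ in $b_{2n}$, and
$(2n+2)^2-(2n+1)2n=6n+4$ in $b_{2n+1}$.

General $w$ and $e_j$ amount to a dilation. Put
$\lambda=\sqrt{e_1-e_3}$ and $\gamma=w\lambda$, and mark with a star
the normalized quantities having the same modulus $k$. Since
$\zeta(z)=\lambda\zeta^*(\lambda z)$, the quantities
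\eqref{bZ}--\eqref{MZ} satisfy
\[
b_n(t)=\gamma b_n^*(\gamma t),\quad u_n(t)=\gamma^2u_n^*(\gamma t),\quad
x_s=\gamma x_s^*,\quad M_s(t)=M_s^*(\gamma t).
\]
This is exactly the effect of the map $x\mapsto\gamma x$ on a measure
and its recurrence coefficients. The map multiplies the $n$-th moment
by $\gamma^n$ and preserves determinacy. As the recurrence
\eqref{rec} determines the polynomials, we have proved the following.

\begin{theorem}[Zhedanov]
Let $e_3<e_2<e_1$ be real with $e_1+e_2+e_3=0$, and let $w>0$. Put
$\gamma=w\sqrt{e_1-e_3}$, let $-K/\gamma<t<K/\gamma$, and write
$\tau=\gamma t$. Define $P_n(x;t)$ by \eqref{rec} with
\begin{equation}\label{bZ}
\begin{aligned}
b_{2n}(t)=w\bigl\{&(2n+1)\zeta((2n+1)wt-\omega_3)-2n\zeta(2nwt+\omega_2)\\
&-(4n+1)\zeta(wt+\omega_1)+2n\eta_1-\eta_2\bigr\},\\
b_{2n+1}(t)=w\bigl\{&(2n+2)\zeta((2n+2)wt+\omega_2)\\
&-(2n+1)\zeta((2n+1)wt-\omega_3)\\
&-(4n+3)\zeta(wt+\omega_1)+(6n+4)\eta_1-\eta_2\bigr\}
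\end{aligned}
\end{equation}
and
\begin{equation}\label{uZ}
\begin{aligned}
u_{2n}(t)&=4n^2w^2(e_1-e_2)
\left(\frac1{\cn^2\tau}+k^2\,\frac{\sn^2(2n\tau)}{\dn^2(2n\tau)}\right),\\
u_{2n+1}(t)&=(2n+1)^2w^2(e_1-e_3)
\left(k'^2\,\frac{\sn^2\tau}{\cn^2\tau}+\dn^2((2n+1)\tau)\right).
\end{aligned}
\end{equation}
Then
\[
\sum_{s=-\infty}^{\infty}M_s(t)P_n(x_s;t)P_m(x_s;t)=h_n(t)\,\delta_{nm},
\qquad h_n(t)>0,
\]
where, with $v=e^{-\pi K/K'}$,
\begin{equation}\label{MZ}
x_s=\frac{\pi\gamma(2s-1)}{2K'},\qquad
M_s(t)=\frac{\pi}{k'K'}\,\frac{e^{tx_s}}{v^{s-1/2}+v^{1/2-s}} .
\end{equation}
The moments of this measure are
\[
c_n(t)=\frac{d^n}{dt^n}\,\frac1{\cn(\gamma t)},\qquad n=0,1,2,\dots,
\]
and their Hamburger moment problem is determinate.
\end{theorem}

\section{The measure and recurrence coefficients for $\dn/\cn$}

The same lemma gives the second family of \cite[Section 5]{Zhe}. Take
again $w=e_1-e_3=1$. The function $\dn z/\cn z$ is even, changes sign
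under the shift $2K$, and has period $2iK'$. Its only pole is a
simple one at $K$, with residue $-1$, and its only zero is a simple
one at $K+iK'$. The rectangle of Section 4 now gives
\[
\frac{\dn z}{\cn z}=\frac{\pi}{K'}\sum_{s=-\infty}^{\infty}
\frac{e^{\pi sz/K'}}{v^s+v^{-s}},\qquad |\mathrm{Re}\,z|<K .
\]
For $-K<t<K$, place the mass $\pi e^{\pi st/K'}/(K'(v^s+v^{-s}))$ at
the point $\pi s/K'$. Then $F(y)=\dn(t+y)/\cn(t+y)$, and the moment
problem is determinate. Lemma 1 applies with $a=t+K$ and
$q=\omega_3$, so the recurrence coefficients are \eqref{u} and
\eqref{b} with these values.

\section{Concluding remarks}

Theorem 1 and formulas \eqref{u}, \eqref{b} are due to Zhedanov
\cite{Zhe}, whose proof is the only earlier one known to us for
$t\ne0$. It postulates the coefficients and checks the Toda equations
by the addition formula for the sigma function. It then invokes the
equivalence between the restricted Toda chain and the flow
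$\dot c_n=c_{n+1}$ of the moments, recovers $c_0(t)$ as a quotient of
sigma functions, and identifies this quotient with $1/\cn$. Lemma 1
replaces all these steps by a count of the two zeros and two poles of
$r_n$. Carleman's criterion and the estimates of $u_n$ also drop out.
What the two proofs share is the Fourier series and the final change
of notation.

Another possible route is to evaluate the Hankel determinants as
confluent limits of the elliptic determinant of Frobenius \cite{Fro}.
Tsujimoto and Zhedanov \cite{TZ} used that determinant for a related
family of Laurent biorthogonal polynomials. The argument above
requires neither the determinant identity nor the limit.

The ingredients of our proof have their own history. Up to constant
factors, the $\phi_n$ are the functions in the Stieltjes--Rogers
addition formula; see Ismail and Zeng \cite{IZ}, who compute them
from \eqref{phi} for several classical families. For $t=0$, after the
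imaginary transformation, they are multiples of $\cn z\,\sn^nz$ and
$\dn z\,\sn^nz$ in turn. These products underlie the short proof by
integration by parts that Stieltjes and Rogers gave for that case
(see \cite{Rogers} and \cite[Section 3]{Valent}). A single zero that
moves by a fixed translation at each step is familiar from continued
fractions on elliptic curves \cite{AR}, \cite{vdP}. Deriving a
recurrence from prescribed zeros and poles is the method of Krichever
\cite{Kri}. In those works the spectral variable $x$ is a function on
the curve. The observation used here is that the same reasoning
applies to the Laplace variable $y$, where orthogonality supplies all
the zeros but one.

\end{document}
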